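# A short proof of the Coulomb–hyperbolic intertwining theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohr proved that, in every dimension $d\ge2$, the positive-energy Fock map is unitary and intertwines the Poisson operators of the Coulomb Hamiltonian and of hyperbolic space. We give a short elementary proof. We transform the power series of the Coulomb plane wave term by term against a Yukawa weight. All Gamma factors cancel, and the binomial series remains. The only integral we quote is the Fourier transform of $e^{-s|x|}$. The argument also gives an inversion formula free of singular distributions, and it covers the repulsive potential.

## 1. The theorem

Fix $d\ge 2$, $\hbar>0$ and $\lambda\in\mathbb R\setminus\{0\}$, and put

$$
b=\frac{d-1}{2},\qquad \alpha=b-i\lambda,\qquad k=\frac1{\hbar^2\lambda},\qquad c=\frac{\sqrt{2\pi}\,|k|^{d/2}}{|\lambda|}.
$$

Complex powers are principal, and $(a)_n=a(a+1)\cdots(a+n-1)$. We write $\widehat F(\xi)=\int F(x)e^{-ix\cdot\xi}dx$, extended to tempered distributions. Olver's confluent hypergeometric function is

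$$
\mathbf M(a;b;z)=\sum_{n\ge0}\frac{(a)_n}{\Gamma(b+n)}\frac{z^n}{n!}.
$$

For $\theta\in\mathbb S^{d-1}$, the Coulomb and hyperbolic plane waves are

$$
\psi_{\hbar,\lambda}(x;\theta)=c\,e^{ikx\cdot\theta}\,\mathbf M\big(i\lambda;b;ik(|x|-x\cdot\theta)\big),
\qquad
e_\lambda(u;\theta)=\Big(\frac{1-|u|^2}{|u-\theta|^2}\Big)^{\alpha}.
$$

Here $x\in\mathbb R^d$, and $u$ lies in the Poincaré ball $\mathbb H^d=\{|u|<1\}$. These are the standard generalized eigenfunctions of $-\frac{\hbar^2}2\Delta-\frac1{|x|}$ and of $-\Delta_{\mathbb H^d}$ [Y, H], although we will not use that fact.

For $f\in L^2(\mathbb S^{d-1})$, define the Poisson operators

$$
P_Cf=\int_{\mathbb S^{d-1}}\psi_{\hbar,\lambda}(\,\cdot\,;\theta)f(\theta)\,d\theta,
\qquad
P_Hf=\int_{\mathbb S^{d-1}}e_\lambda(\,\cdot\,;\theta)f(\theta)\,d\theta .
$$

Let $\mathscr H_C$ and $\mathscr H_H$ be their ranges. Set

$$
TF(\xi)=\Big(\frac{|k|}{2\pi}\Big)^{d/2}\widehat F(k\xi),
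\qquad
M\Phi(\xi)=\Big|\frac{|\xi|^2-1}{2}\Big|^{b+1}\Phi(\xi).
$$

In the notation of [L], $T=\widehat{\mathcal D}_{1/(\hbar\lambda)}\circ\mathcal F_\hbar$. The Fock map applies $T$, restricts to $|\xi|>1$, applies $M$, and inverts in the unit sphere:

$$
\mathcal VF(u)=(MTF)\big(u/|u|^2\big),\qquad 0<|u|<1 .
$$

**Theorem** (Lohr [L, Theorem 1.1]). *Each $F\in\mathscr H_C$ is bounded, $TF$ is smooth on $|\xi|>1$, and $\mathcal VF$ extends smoothly to $u=0$. Moreover,*

$$
\mathcal V P_C=P_H .
$$

*Both Poisson operators are injective. Hence $\|P_Cf\|:=\|f\|_{L^2}$ and $\|P_Hf\|:=\|f\|_{L^2}$ define Hilbert space norms, and $\mathcal V:\mathscr H_C\to\mathscr H_H$ is unitary.*

**Normalization.** We have corrected two misprints in the arXiv text of [L]. In both cases we use the value that the proof in [L] uses.

- The introduction of [L] has $|\xi|-1$ in the definition of $M$. Its Section 3 has the correct $|\xi|^2-1$.
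- The constant $c$ is printed as $\sqrt{2\pi}\,\hbar^{d/2}|\lambda|^{d/2-1}$. The first display in the proof of [L, Lemma 3.1] requires our value. The correction is forced: by linearity, the printed constant gives $\mathcal VP_C=\hbar^{3d/2}|\lambda|^dP_H$.

## 2. Previous work and what is new

The map was sketched by Fock [F]. Bander and Itzykson [BI] and Perelomov and Popov [PP] developed it at a physical level of rigour. Lohr [L] gave the precise statement and, to my knowledge, the only complete proof so far. The appendix of [L] also checks the identity on spherical harmonics, using Bessel and Legendre functions.

What is new here is the proof, which compares with that of [L] as follows.

| Step | In [L] | Here |
|---|---|---|
| Bounding $\psi$ | Large-argument asymptotics of $\mathbf M$ | One monotone quantity |
| Representing $\psi$ | An Euler integral, which diverges at the required parameter | The defining power series |
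| Regularization | A parameter shift by $\varepsilon$ coupled to a damping $e^{-\varepsilon^2\lvert x\rvert}$, with estimates for each | Damping of a bounded function |
| Evaluating the transform | Two Feynman parameter identities | The binomial series |
| Injectivity | Quoted from Helgason [H] | Proved by taking moments |

Both proofs use the Fourier transform of $e^{-s|x|}$. We use no result from [L].

Several ideas are borrowed. For $d=3$, the formula in Lemma 2 is a special case of Nordsieck's integral [N]. Differentiating it in the damping parameter gives the classical momentum-space Coulomb wave [GM]. Nordsieck's evaluation uses a contour representation of $\mathbf M$ and the residue at a simple pole. In dimension $d$ that singularity has order $b$, so it is a branch point when $d$ is even.

Our evaluation uses no integral representation and is the same in all dimensions. Its key cancellation, $N^2A=0$ below, is the infinitesimal form of the fact that the denominators in [N] and [L] are linear in the integration variable. Lemma 1 is an argument of Sonine–Pólya type [Sz, §7.31], and the moment argument for injectivity is a standard device.

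## 3. Proof of the theorem

Replacing $\lambda$ by $-\lambda$ conjugates $\psi_{\hbar,\lambda}$, $e_\lambda$ and the kernel of $T$. We may therefore assume $\lambda>0$. Write

$$
g(t)=\mathbf M(i\lambda;b;it),\qquad \Psi_\theta(x)=e^{ix\cdot\theta}g(|x|-x\cdot\theta),
$$

so that $\psi_{\hbar,\lambda}(x;\theta)=c\,\Psi_\theta(kx)$.

**Lemma 1.** *For $t\ge0$ we have $|g(t)|\le g(0)$.*

*Proof.* Comparing coefficients gives Kummer's equation $tg''+(b-it)g'+\lambda g=0$. Hence

$$
\big(t|g'|^2+\lambda|g|^2\big)'=|g'|^2+2\operatorname{Re}\big[\overline{g'}\,(tg''+\lambda g)\big]=(2-d)|g'|^2\le0 .
$$

Thus $\lambda|g(t)|^2\le\lambda g(0)^2$. $\square$

The Fourier transform of $e^{-s|x|}$, for $s>0$, is [SW, Chapter I, Theorem 1.14]

$$
\int_{\mathbb R^d} e^{-s|x|-iq\cdot x}\,dx=\frac{2(4\pi)^b\,\Gamma(b+1)\,s}{(s^2+|q|^2)^{b+1}}.
$$

Integrating in the parameter from $s$ to $\infty$ gives

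$$
\int_{\mathbb R^d}e^{-s|x|-iq\cdot x}\,\frac{dx}{|x|}=(4\pi)^b\,\Gamma(b)\,(s^2+|q|^2)^{-b}. \tag{1}
$$

**Lemma 2.** *For $s>0$ and $\xi\in\mathbb R^d$, put $A=s^2+|\xi-\theta|^2$ and $B=(s-i)^2+|\xi|^2$. Then*

$$
\int_{\mathbb R^d}\Psi_\theta(x)\,e^{-s|x|-i\xi\cdot x}\,\frac{dx}{|x|}=(4\pi)^bA^{-\alpha}B^{-i\lambda}. \tag{2}
$$

*Proof.* Let $\tau=|x|-x\cdot\theta$. The vector field $N=-i\partial_s+\theta\cdot\nabla_\xi$ multiplies $e^{-s|x|-i(\xi-\theta)\cdot x}$ by $i\tau$. It also satisfies

$$
NA=-2is+2\theta\cdot(\xi-\theta)=B-A,\qquad N^2A=-2+2=0 .
$$

Applying $N^n$ to (1), with $q=\xi-\theta$, therefore gives

$$
\int_{\mathbb R^d}(i\tau)^n\,e^{-s|x|-i(\xi-\theta)\cdot x}\,\frac{dx}{|x|}
=(4\pi)^b\,\Gamma(b+n)\,A^{-b}\Big(1-\frac BA\Big)^n .
$$

Multiply by $a_n/n!$, where $a_n=(i\lambda)_n/\Gamma(b+n)$, and sum over $n$. The left sides sum to the integral in (2). The right sides sum to

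$$
(4\pi)^bA^{-b}\sum_{n\ge0}\frac{(i\lambda)_n}{n!}\Big(1-\frac BA\Big)^n
=(4\pi)^bA^{-b}\Big(\frac BA\Big)^{-i\lambda}=(4\pi)^bA^{-\alpha}B^{-i\lambda}.
$$

Both summations are valid for $s>4$. On the left, $|a_{n+1}/a_n|\to1$ gives $|a_n|\le C2^n$. Since $0\le\tau\le2|x|$, we have $\sum|a_n|\tau^n/n!\le Ce^{4|x|}$, and dominated convergence applies. On the right, $|B-A|\le2\sqrt A$ gives $|1-B/A|\le2/s<1$.

Finally, both sides of (2) are real-analytic in $s\in(0,\infty)$. The left side is holomorphic in $\operatorname{Re}s>0$ by Lemma 1. On the right, $A>0$ and $\operatorname{Im}B=-2s<0$, so neither base meets the branch cut. Hence (2) holds for all $s>0$. $\square$

**The intertwining identity.** Apply $-\partial_s$ to (2):

$$
\big(e^{-s|x|}\Psi_\theta\big)^{\wedge}(\xi)
=2(4\pi)^bA^{-\alpha}B^{-i\lambda}\Big(\frac{\alpha s}{A}+\frac{\lambda(1+is)}{B}\Big). \tag{3}
$$

As $s\downarrow0$, the right side tends to

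$$
2\lambda(4\pi)^b\,|\xi-\theta|^{-2\alpha}(|\xi|^2-1)^{-1-i\lambda},
$$

uniformly for $\theta\in\mathbb S^{d-1}$ and $\xi$ in compact subsets of $\{|\xi|>1\}$.

Let $f\in L^2(\mathbb S^{d-1})\subset L^1(\mathbb S^{d-1})$, and put $U=\int\Psi_\theta f(\theta)\,d\theta$. By Lemma 1, $U$ is bounded. Hence $e^{-s|x|}U\to U$ as tempered distributions, and their Fourier transforms converge too. Since $P_Cf(x)=cU(kx)$, we have

$$
TP_Cf=c\,(2\pi k)^{-d/2}\,\widehat U=\lambda^{-1}(2\pi)^{-b}\,\widehat U .
$$

Integrate (3) against $f$, use Fubini's theorem, and let $s\downarrow0$. On $|\xi|>1$ this gives the smooth function

$$
TP_Cf(\xi)=\frac{2^{b+1}}{(|\xi|^2-1)^{1+i\lambda}}\int_{\mathbb S^{d-1}}\frac{f(\theta)\,d\theta}{|\xi-\theta|^{2\alpha}} .
$$

Consequently

$$
MTP_Cf(\xi)=\int_{\mathbb S^{d-1}}\Big(\frac{|\xi|^2-1}{|\xi-\theta|^2}\Big)^{\alpha}f(\theta)\,d\theta .
$$

For $\xi=u/|u|^2$ we have $|\xi|^2-1=(1-|u|^2)/|u|^2$ and $|\xi-\theta|^2=|u-\theta|^2/|u|^2$. Therefore $\mathcal VP_Cf=P_Hf$, and the right side is smooth on the whole ball.

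**Injectivity and unitarity.** Suppose $P_Hf=0$. Write $|u-\theta|^2=(1+|u|^2)(1-v\cdot\theta)$, where $v=2u/(1+|u|^2)$ ranges over the open unit ball. Then

$$
\int_{\mathbb S^{d-1}}(1-v\cdot\theta)^{-\alpha}f(\theta)\,d\theta=0\qquad(|v|<1).
$$

Differentiating at $v=0$ gives $(\alpha)_{|\beta|}\int\theta^\beta f(\theta)\,d\theta=0$ for every multi-index $\beta$. The factor $(\alpha)_{|\beta|}$ is nonzero because $\operatorname{Re}\alpha>0$. Polynomials are dense in $L^2(\mathbb S^{d-1})$, so $f=0$.

Thus $P_H$ is injective. Since $\mathcal VP_C=P_H$, so is $P_C$. By the definition of the norms, both are unitary from $L^2(\mathbb S^{d-1})$ onto their ranges. Hence $\mathcal V=P_HP_C^{-1}$ is unitary. $\blacksquare$

## 4. By-products

This section is not needed for the theorem. We keep $\lambda>0$; the case $\lambda<0$ again follows by conjugation.

### An explicit inverse

In [L], $\mathcal V^{-1}G$ is defined by writing $G=P_Hf$ and using $f$ to extend a function across the singular sphere $|\xi|=1$. Lemma 2 gives a formula in terms of $G$ alone.

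**Corollary 3.** *Let $G\in\mathscr H_H$. For $\xi\in\mathbb R^d$, put*

$$
\rho=\sqrt{|\xi|^4+4},\qquad u(\xi)=\frac{2\xi}{2+|\xi|^2+\rho}.
$$

*Then $\mathcal V^{-1}G(x)=cU(kx)$, where the bounded continuous function $U$ is determined by*

$$
\Big(\frac{e^{-|x|}}{|x|}\,U\Big)^{\wedge}(\xi)=(4\pi)^b\,(|\xi|^2-2i)^{-i\lambda}\,\rho^{-\alpha}\,G\big(u(\xi)\big).
$$

*The right side is smooth on all of $\mathbb R^d$.*

*Proof.* Take $s=1$ in Lemma 2 and put $m=2+|\xi|^2$. Then $A=m-2\xi\cdot\theta$, $B=|\xi|^2-2i$ and $\rho^2=m^2-4|\xi|^2$. For $u=u(\xi)$ it follows that

$$
1-|u|^2=\frac{2\rho}{m+\rho}>0,\qquad |u-\theta|^2=\frac{2A}{m+\rho}.
$$

So $A^{-\alpha}=\rho^{-\alpha}e_\lambda(u;\theta)$. Now integrate (2) against $f=P_H^{-1}G$. $\square$

### The interior of the ball

For $|\xi|<1$, the number $B$ approaches the negative real axis from below as $s\downarrow0$. Therefore

$$
B^{-1-i\lambda}\longrightarrow-e^{-\pi\lambda}(1-|\xi|^2)^{-1-i\lambda} \tag{4}
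$$

locally uniformly. The same passage to the limit in (3) now gives $MTP_Cf=-e^{-\pi\lambda}P_Hf$ on the unit ball. Together with the theorem, this is the inversion symmetry of [L, Corollary 1.4].

### The repulsive potential

For $-\frac{\hbar^2}{2}\Delta+\frac1{|x|}$, the plane waves of [L] are

$$
\psi^-_{\hbar,\lambda}(x;\theta)=c\,e^{-\pi|\lambda|}e^{ikx\cdot\theta}\,\mathbf M\big(-i\lambda;b;ik(|x|-x\cdot\theta)\big).
$$

Let $P_C^-$ be the corresponding Poisson operator.

**Corollary 4.** *For $f\in L^2(\mathbb S^{d-1})$ and $|u|<1$,*

$$
MTP_C^-f(u)=\int_{\mathbb S^{d-1}}e_{-\lambda}(u;\theta)f(\theta)\,d\theta .
$$

*Hence $F\mapsto (MTF)|_{\mathbb H^d}$ is unitary from the range of $P_C^-$ onto the space $\mathscr H_H$ with parameter $-\lambda$, both normed by $\|f\|_{L^2}$.*

This is [L, Theorem 1.7], whose proof is left to the reader there. With these plane waves the hyperbolic parameter is $-\lambda$, where [L] prints $\lambda$.

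*Proof.* Let $g(t)=\mathbf M(-i\lambda;b;it)$ and $Y=(g+ig',\,g')$. Kummer's equation gives $Y'=(0,iY_2)+O(|Y|/t)$. Hence $(|Y|^2)'\le C|Y|^2/t$, so $g$ grows at most polynomially.

Polynomial growth suffices for the proof of Lemma 2 and for the limit $s\downarrow0$ in tempered distributions. So (2), (3) and (4) hold with $-\lambda$ in place of $\lambda$. On $|\xi|<1$ we obtain

$$
TP_C^-f(\xi)=K\,(1-|\xi|^2)^{-1+i\lambda}\int_{\mathbb S^{d-1}}\frac{f(\theta)\,d\theta}{|\xi-\theta|^{2(b+i\lambda)}},
$$

where

$$
K=\frac{e^{-\pi\lambda}}{\lambda(2\pi)^b}\cdot(-2\lambda)(4\pi)^b\cdot(-e^{\pi\lambda})=2^{b+1}.
$$

Applying $M$ gives the identity. Injectivity and unitarity follow as in Section 3. $\square$
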